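\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\mad}{\mathbf{Mad}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\done}{\hspace*{\fill}$\boxtimes$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Multiplicatively badly approximable numbers: \\ a short proof of the Badziahin--Velani theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $|\cdot|_\DDD$ be a pseudo-absolute value, such as the $p$-adic one. Badziahin and Velani proved that the real numbers $\alpha$ with $\liminf_{q\to\infty} q\cdot\log q\cdot\log\log q\cdot|q|_\DDD\cdot\|q\alpha\|>0$ form a set of full dimension. We give a short proof in which their theory of generalised Cantor sets is replaced by one application of Markov's inequality. The same proof gives a smaller factor for sparse pseudo-absolute values. A small change of parameters settles their problem on countable intersections.
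\end{abstract}

\section{Introduction}

This paper is concerned with one question.

\begin{itemize}
\item[] {\em How little is needed to construct a full dimensional set of badly approximable numbers in the setting of the mixed Littlewood conjecture?}
\end{itemize}

\subsection{The mixed setup and the set $\mad_\DDD(f)$}

Throughout, $\DDD=(d_k)_{k\ge1}$ is a sequence of integers $d_k\ge2$, bounded or not. Put $D_0:=1$ and $D_k:=d_1\cdots d_k$. For $q\in\NN$ let $|q|_\DDD:=1/D_k$, where $k$ is the largest index for which $D_k$ divides $q$. We write $\|\cdot\|$ for the distance to $\ZZ$ and $\dim$ for Hausdorff dimension. For a function $f$ that is defined and positive for large $q$, let
$$
\mad_\DDD(f):=\Big\{\alpha\in\RR\;:\;\liminf_{q\to\infty}\, f(q)\cdot q\cdot|q|_\DDD\cdot\|q\alpha\|>0\Big\}.
$$

The mixed Littlewood conjecture of de Mathan \& Teuli\'e \cite{MT} asserts that this set is empty when $f=1$. In the $p$-adic case it has dimension zero for $f=1$, by Einsiedler \& Kleinbock \cite{EK}. In the same case, for $f(q)=(\log q)^2$ it has measure zero by Bugeaud, Haynes \& Velani \cite{BHV} and full dimension by Bugeaud \& Moshchevitin \cite{BM}. Our subject is the following stronger result, which is the main theorem of \cite{BV}.

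\begin{theorem}[Badziahin \& Velani]\label{th_main}
For every $\DDD$, the real numbers $\alpha$ satisfying
$$
\liminf_{q\to\infty}\ q\cdot\log q\cdot\log\log q\cdot|q|_\DDD\cdot\|q\alpha\|>0
$$
form a set of Hausdorff dimension $1$.
\end{theorem}

The calculations are shortest when written in terms of the counting function
$$
N(x):=\#\{k\ge0\;:\;D_k\le x\}\qquad(x\ge1),
$$
which also features in the metric theory of Harrap \& Haynes \cite{HH}. It is non-decreasing and unbounded, and $1\le N(x)\le1+\log_2x$. We shall prove the following.

\begin{theorem}\label{th_general}
For every $\DDD$,
$$
\dim\mad_\DDD(f)=1\qquad\text{with}\quad f(q):=N(q^2)\log N(q^2).
$$
\end{theorem}

\noindent This $f$ satisfies $f(q)\ll\log q\cdot\log\log q$ for large $q$, so Theorem~\ref{th_main} follows at once. If $d_k=2^{2^k}$ then $f(q)\ll\log\log q\cdot\log\log\log q$, and we also recover \cite[Theorem~2]{BV}, which has a separate proof there.

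\subsection{Earlier work and the present proof}

The proof in \cite{BV} depends on a dimension theorem for generalised Cantor sets, developed from ideas of Badziahin, Pollington \& Velani \cite{BPV}. Badziahin \cite{B} applied that theorem to the classical Littlewood problem. Badziahin \& Harrap \cite{BH} extended it to metric spaces by the same method, and obtained arbitrarily slowly growing factors $f$ for rapidly growing $\DDD$.

We take the geometric setup from \cite{BV}. This comprises the height $H(q)$, the separation of rationals with a common value of $|q|_\DDD$, the grids with growing subdivision ratios, and the removal of intervals two levels below the scale of their height. Our Theorem~\ref{th_cantor} is, as a statement, a special case of \cite[Theorem~4]{BV}. The simplification comes from three changes.

\begin{itemize}
\item In \cite[\S\S5--6]{BV} a regular Cantor subset is found by a doubly indexed pruning procedure and a passage to the limit. A further induction on auxiliary trees then shows that something survives. We define the subset directly, by a condition that looks just one level ahead.
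\item We list the relevant rationals in order of height. The count is then a single harmonic sum, and there is no secondary decomposition into height classes.
\item We define the grid recursively from $N$. The constants then match at every level, without factorials or Stirling's formula.
\end{itemize}

\noindent The idea of staying at positions with few obstacles ahead of them is familiar from the weight and potential arguments of Miller \cite{M}, Broderick, Fishman \& Simmons \cite{BFS} and Rosenfeld \& Shen \cite{RS}. The version used here needs neither weights nor a game. A loss of $N\log N$ for $N$ families of obstacles already occurs in the work of Peres \& Schlag \cite{PS} on lacunary sequences. No result from any of these papers is used below. The only fact that we quote is the mass distribution principle.

\section{Preliminaries}

\subsection{The basic strategy}

The {\em height} of $q\in\NN$ is $H(q):=q^2|q|_\DDD$. If $|q|_\DDD=1/D_k$ and $q=D_km$, then
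\begin{equation}\label{eq_height}
H(q)=D_km^2\qquad\text{and}\qquad D_k\le q\le H(q)\le q^2.
\end{equation}
For $r\in\ZZ$ and $\delta>0$ put
$$
\Delta_\delta(r,q):=\Big[\frac rq-\frac{\delta}{H(q)},\ \frac rq+\frac{\delta}{H(q)}\Big].
$$
We do not require $r$ and $q$ to be coprime. Since $q\,|q|_\DDD\,|q\alpha-r|=H(q)\,|\alpha-r/q|$, we have
\begin{equation}\label{eq_avoid}
q\cdot|q|_\DDD\cdot\|q\alpha\|>\delta\quad\Longleftrightarrow\quad\alpha\notin\Delta_\delta(r,q)\ \text{ for all }r\in\ZZ.
\end{equation}
We therefore seek a large set that avoids these intervals, with $\delta$ decreasing slowly as the height grows.

\subsection{A simple Cantor framework}\label{sec_frame}

\noindent{\bf The parameters.} Let $(R_n)_{n\ge0}$ be a sequence of integers with $R_n\ge16$ and $R_n\to\infty$. Put $M_0:=1$ and $M_{n+1}:=R_nM_n$.

\medskip

\noindent{\bf The construction.} The {\em cells of level $n$} are the intervals $[j/M_n,(j+1)/M_n]$ with $j=0,\dots,M_n-1$. Each contains $R_n$ cells of level $n+1$, its {\em children}, and $R_nR_{n+1}$ cells of level $n+2$, its {\em grandchildren}. Note that
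\begin{equation}\label{eq_cells}
\text{an interval of length $\ell$ meets at most $\ell M_n+2$ cells of level $n$.}
\end{equation}
Suppose that some cells of levels $2,3,\dots$ have been {\em marked}. Let $\KK$ be the compact set of points that lie in an unmarked cell of every level.

\medskip

\noindent{\bf The result.} The following statement is proved in \S\ref{sec_cantor}.

\begin{theorem}\label{th_cantor}
If at most one sixteenth of the grandchildren of each cell are marked, then $\dim\KK=1$.
\end{theorem}

\section{Proof of Theorem~\ref{th_general} modulo Theorem~\ref{th_cantor}}

For integers $n,k\ge0$ and $0<\delta\le1$, let
$$
\cC(n,k,\delta):=\big\{\Delta_\delta(r,q)\;:\;r\in\ZZ,\ \ |q|_\DDD=1/D_k,\ \ M_n\le H(q)<M_{n+1}\big\}.
$$
All of the arithmetic is contained in the next lemma, which holds for any $(R_n)$ as in \S\ref{sec_frame}. We first apply it and then prove it.

\begin{lemma}\label{lem_count}
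Let $J$ be a cell of level $n$. The proportion of grandchildren of $J$ that meet a member of $\cC(n,k,\delta)$ is at most
$$
16\,\delta\log R_n+\frac{8}{R_{n+1}}\,.
$$
\end{lemma}

\subsection{Constructing the set $\KK$}\label{sec_construct}

Starting from $M_0=1$, define
$$
R_n:=384\,N(M_n),\qquad M_{n+1}:=R_nM_n,\qquad\delta_n:=\frac1{R_{n+1}\log R_n}\,.
$$
Then $R_n\ge16$, $R_n\to\infty$ and $\delta_n\le1$. For each $n\ge0$, mark the cells of level $n+2$ that meet a member of $\cC(n,k,\delta_n)$ for some $k$.

By \eqref{eq_height}, the collection $\cC(n,k,\delta_n)$ is empty unless $D_k<M_{n+1}$. So at most $N(M_{n+1})=R_{n+1}/384$ values of $k$ contribute. By Lemma~\ref{lem_count}, the proportion of marked grandchildren of a cell of level $n$ is at most
$$
\frac{R_{n+1}}{384}\cdot\frac{16+8}{R_{n+1}}=\frac1{16}\,.
$$
Hence $\dim\KK=1$ by Theorem~\ref{th_cantor}.

It remains to check that $\KK\subset\mad_\DDD(f)$. Let $\alpha\in\KK$ and $q\in\NN$, and choose $n$ with $M_n\le H(q)<M_{n+1}$. As $\alpha$ lies in an unmarked cell of level $n+2$, \eqref{eq_avoid} gives
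$$
q\cdot|q|_\DDD\cdot\|q\alpha\|>\frac1{R_{n+1}\log R_n}\,.
$$
Since $M_n\le q^2$, we have $R_n\le384\,N(q^2)$. Since $D_{k+1}\ge2D_k$, at most $1+\log_2R_n\le R_n$ of the numbers $D_k$ lie in $(M_n,R_nM_n]$, and so $R_{n+1}\le385R_n$. Thus $R_{n+1}\log R_n\ll N(q^2)\log N(q^2)$ for large $q$, and $\alpha\in\mad_\DDD(f)$. \done

\subsection{Counting marked cells}

\noindent{\em Proof of Lemma~\ref{lem_count}.} Consider the finitely many members of $\cC(n,k,\delta)$ that meet $J$. Among those with a common centre keep only the longest, which contains the others. List the remaining intervals as $\Delta_1,\dots,\Delta_t$, in such a way that their heights satisfy
$$
M_n\le H_1\le\dots\le H_t<M_{n+1}.
$$
Two distinct centres $r/q$ and $r'/q'$, with $q=D_km$ and $q'=D_km'$, satisfy
$$
\Big|\frac rq-\frac{r'}{q'}\Big|=\frac{|rm'-r'm|}{D_kmm'}\ge\frac1{D_kmm'}\stackrel{\eqref{eq_height}}{=}\frac1{\sqrt{H(q)H(q')}}\,.
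$$
So the first $i$ centres are at least $1/H_i$ apart. They lie in an interval of length $3/M_n$, because every radius is at most $1/M_n=|J|$. Therefore
$$
i\le1+\frac{3H_i}{M_n}\le\frac{4H_i}{M_n}\,.
$$
This gives both $t\le4R_n$ and $|\Delta_i|=2\delta/H_i\le8\delta/(iM_n)$. By \eqref{eq_cells}, $\Delta_i$ meets at most $8\delta R_nR_{n+1}/i+2$ cells of level $n+2$. The proportion in question is thus at most
\begin{equation}\label{eq_harmonic}
\sum_{i=1}^{4R_n}\Big(\frac{8\delta}{i}+\frac2{R_nR_{n+1}}\Big)\le8\delta\big(1+\log(4R_n)\big)+\frac8{R_{n+1}}\,.
\end{equation}
Finally $1+\log(4R_n)\le2\log R_n$, since $R_n\ge16>4e$. \done

\section{Proof of Theorem~\ref{th_cantor}}\label{sec_cantor}

We use the following standard fact, for which see \cite[Chapter~4]{F}.

\medskip

\noindent{\bf Mass Distribution Principle.} {\em Let $\mu$ be a Borel probability measure on $\RR$ supported on a compact set $X$. If $a,s>0$ and $\mu(B)\le a|B|^s$ for all intervals $B$ with $0<|B|<1$, then $\dim X\ge s$.}

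\medskip

Call a cell {\em good} if it is unmarked and at most a quarter of its children are marked. The cell $[0,1]$ is good, as there are no marks at levels $0$ and $1$. The key observation is this.

\begin{itemize}
\item[] {\em At least half of the children of a good cell are good.}
\end{itemize}

\noindent Indeed, let $J$ be good. A child of $J$ can fail to be good in two ways. It may be marked, and this happens to at most a quarter of the children because $J$ is good. Or more than a quarter of its own children may be marked. This too happens to at most a quarter of the children, since otherwise more than one sixteenth of the grandchildren of $J$ would be marked.

Now let $J_0:=[0,1]$ and successively choose $J_{n+1}$ uniformly at random among the good children of $J_n$. The cells $J_n$ shrink to a point of $\KK$. Let $\mu$ be the distribution of this point. A given cell of level $n$ equals $J_n$ with probability at most $\prod_{i<n}(2/R_i)=2^n/M_n$.

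Fix $0<\varepsilon<1$. Given an interval $B$ with $0<|B|<1$, choose $n$ such that $1/M_{n+1}\le|B|<1/M_n$. If the random point lies in $B$ then $J_{n+1}$ meets $B$, and by \eqref{eq_cells} at most $3|B|M_{n+1}$ cells of level $n+1$ do so. Hence
$$
\mu(B)\le3|B|M_{n+1}\cdot\frac{2^{n+1}}{M_{n+1}}=6\cdot2^n|B|\le6\cdot\frac{2^n}{M_n^{\varepsilon}}\cdot|B|^{1-\varepsilon}.
$$
The sequence $2^n/M_n^\varepsilon$ is bounded because $R_n\to\infty$. So $\dim\KK\ge1-\varepsilon$ for every $\varepsilon$, and $\dim\KK=1$. \done

\medskip

The proofs of Theorems~\ref{th_main} and~\ref{th_general} are now complete.

\section{Countable intersections}

Badziahin \& Velani extend Theorem~\ref{th_main} to finitely many sequences at once, and pose the countable case as an open problem \cite[\S7]{BV}. Since proportions of marked cells can be added, that case requires only a different choice of parameters.

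\begin{theorem}\label{th_countable}
Let $\DDD_1,\DDD_2,\dots$ be sequences of integers, with all terms at least $2$, and let $f(q):=\log q\cdot\log\log q$. Then
$$
\dim\bigcap_{i=1}^\infty\mad_{\DDD_i}(f)=1.
$$
\end{theorem}

\noindent{\em Proof.} Take $R_n:=16(n+1)^2$ and put $L_n:=1+\log_2M_{n+1}$. For each sequence $\DDD_i$, at most $L_n$ values of $k$ give a non-empty collection $\cC(n,k,\delta)$. Since $L_n=O(n\log n)$ as $n\to\infty$, we may choose $n_i$ such that $8L_n/R_{n+1}\le2^{-i-5}$ for all $n\ge n_i$. Put
$$
\delta_{i,n}:=\frac{2^{-i-9}}{L_n\log R_n}\,.
$$
For all $i\ge1$, $n\ge n_i$ and $k\ge0$, mark the cells of level $n+2$ that meet a member of the collection $\cC(n,k,\delta_{i,n})$ formed from $\DDD_i$. By Lemma~\ref{lem_count}, the proportion of marked grandchildren of any cell is at most
$$
\sum_{i\ge1}\big(2^{-i-5}+2^{-i-5}\big)=\frac1{16}\,.
$$
So $\dim\KK=1$ by Theorem~\ref{th_cantor}.

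Fix $\alpha\in\KK$ and $i\ge1$, and take heights with respect to $\DDD_i$. For $q\ge M_{n_i}$, the index $n$ with $M_n\le H(q)<M_{n+1}$ is at least $n_i$. Hence $q\cdot|q|_{\DDD_i}\cdot\|q\alpha\|>\delta_{i,n}$ by \eqref{eq_avoid}. From $16^n\le M_n\le q^2$ we obtain, for large $q$,
$$
\log R_n\ll\log\log q\qquad\text{and}\qquad L_n\le1+\log_2(q^2R_n)\ll\log q.
$$
Thus $\delta_{i,n}\gg2^{-i}/f(q)$, and $\alpha\in\mad_{\DDD_i}(f)$. \done

\bigskip

\noindent{$\bullet$ \em Can the factor $\log\log q$ be removed?} For bounded $\DDD$, it is conjectured in \cite{BV} that Theorem~\ref{th_main} holds with $\log q$ alone. In the proof above, $\log q$ counts the values of $k$ and $\log\log q$ comes from the harmonic sum \eqref{eq_harmonic}. Our argument does not remove the second factor.

\end{document}
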